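\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\gauss}{\mathfrak g}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[Sup norms below the exponent $1/4$]{Sup norms below the exponent $1/4$ for newforms on $\GL$ with highly ramified central character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be an $L^2$-normalized cuspidal newform of odd square level $N$, whose central character has square conductor $C$ and is highly ramified at every prime dividing $N$. Comtat showed that $\|\phi\|_\infty\ll N^{1/4+\epsilon}$ under the Ramanujan Conjecture, which is optimal for $C=N$. We prove unconditionally that
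$$\|\phi\|_\infty\ll N^{\frac14+\epsilon}(N/C)^{-\frac1{32}}.$$
The exponent $\frac1{32}$ improves to $\frac18$ when $N$ is a power of a fixed prime and $C\ge N^{7/8}$. The main tool is a large values inequality for maximally ramified newforms, obtained from the Shimura lift.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a cuspidal newform on $\GL(\mathbb A_\Q)$ that comes from a holomorphic form of weight $k\ge1$ or from a Maa{\ss} form of weight $k=0$. Write $N=\prod_pp^{n_p}$ for its conductor and $C=\prod_pp^{c_p}$ for the conductor of its central character. We normalize $\|\phi\|_2=1$ with respect to the probability measure, and study $\|\phi\|_\infty$ as $N$ grows. Implied constants may depend on $\epsilon$ and on an upper bound for the weight and the Laplace eigenvalue.

For trivial central character, Khayutin, Nelson and Steiner~\cite{KNS} proved $\|\phi\|_\infty\ll N^{1/4+\epsilon}$ when $N$ is squarefree. The exponent $\frac5{24}$ has been reached for certain powerful levels, by Hu and Saha~\cite{HS} on compact quotients and by Assing and Toma~\cite{AT}.

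The central character is called \emph{highly ramified} at $p$ if $c_p>\lceil n_p/2\rceil$. In this regime the Whittaker function has large peaks. Templier~\cite{Te} used them to show that $\|\phi\|_\infty\gg N^{1/4-\epsilon}$ when $N=C$ is a square. Improving on Saha~\cite{Sa2}, Comtat~\cite{Co} proved
\begin{equation}\label{comtat}
\|\phi\|_\infty\ll N^{\delta+\epsilon}\prod_{p\mid N}p^{\frac12\lceil n_p/2\rceil}.
\end{equation}
Here $\delta$ is an exponent towards the Ramanujan Conjecture for $\phi$. One can take $\delta=0$ for holomorphic forms, and we always take $0\le\delta\le\frac7{64}$, as we may by~\cite{KS}. For square $N$ the right side of~\eqref{comtat} is $N^{1/4+\delta+\epsilon}$, whatever $C$ is. The lower bounds of Saha~\cite{Sa1} and Assing~\cite{As}, on the other hand, have the shape $N^{1/4-\epsilon}(N/C)^{-A}$ with $A>0$. This gap is pointed out in~\cite{Co}. To our knowledge, no upper bound below $N^{1/4}$ has appeared for highly ramified characters.

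We prove such bounds under the assumption
\begin{equation}\label{hyp}
N>1\text{ is odd},\qquad N\text{ and }C\text{ are squares},\qquad c_p>n_p/2\ \text{ for all }p\mid N.
\end{equation}

\begin{theorem}\label{thm1}
Assume~\eqref{hyp}. Then
$$\|\phi\|_\infty\ll N^{\frac14+\epsilon}(N/C)^{-\frac1{32}}.$$
If moreover $\phi$ is holomorphic and $c_p\ge\frac67n_p$ for all $p$, then
\begin{equation}\label{eighth}
\|\phi\|_\infty\ll N^{\frac14+\epsilon}(N/C)^{-\frac18}=N^\epsilon(NC)^{\frac18}.
\end{equation}
\end{theorem}

Theorem~\ref{thm1} is unconditional and uniform in the primes dividing $N$. Together with the lower bounds above, it shows that under~\eqref{hyp} one has $\|\phi\|_\infty=N^{1/4+o(1)}$ if and only if $C=N^{1-o(1)}$. In the depth aspect we obtain~\eqref{eighth} for Maa{\ss} forms too.

\begin{theorem}\label{thm2}
Assume~\eqref{hyp}, and let $N$ be a power of a prime $p$. Put $\beta=\frac{1-2\delta}{9+8\delta}$. Then
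$$\|\phi\|_\infty\ll_pN^\epsilon\left((NC)^{\frac18}+N^{\frac14}C^{-\frac\beta4}\right).$$
In particular $\|\phi\|_\infty\ll_p(NC)^{1/8+\epsilon}$ if $C\ge N^{7/8}$. For holomorphic $\phi$ it is enough that $C\ge N^{9/11}$.
\end{theorem}

\begin{remark}
We do not close the gap completely. One expects $\|\phi\|_\infty$ to have the size of the largest value of the Whittaker function, which is $\ll N^{1/4+\epsilon}(N/C)^{-1/3}$ by~\cite[Theorem~1.2]{As}. Our argument goes through a fourth moment and cannot give more than~\eqref{eighth}. We have not treated $p=2$, odd exponents, or levels with primes at which the character is not highly ramified.
\end{remark}

Let us describe the proof. The form $\phi$ is a twist of a newform $F$ of level $C$ with primitive nebentypus. As in~\cite{Co}, the translates of $F$ have Whittaker expansions supported on arithmetic progressions. We use this fact in the opposite direction. Cutting the expansion of $\phi$ into progressions modulo $R=\sqrt{N/C}$, we write any value of $\phi$ as $R^{-1/2}$ times a sum of at most $R$ values $F(z_r)$. The bound $C^{1/4}$ for each of these gives exactly $N^{1/4}$. Our saving comes from showing that they cannot all be large. In the best case we prove
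$$\sum_r|F(z_r)|^4\ll C^{1+\epsilon},$$
and~\eqref{eighth} follows from H\"older's inequality.

For this we use Selberg's observation that $F^2$ is the Shimura lift of the product of $F$ with the Jacobi theta function (see Cipra~\cite{Ci}). Thus $F(z)^2$ is the inner product of a fixed vector with a theta kernel depending on $z$, and we need the kernels at the points $z_r$ to be almost orthogonal. Their inner products turn out to be character sums over lattices of rank four. We estimate these by Heath-Brown's $q$-analogue of van der Corput's method~\cite{HB}. Near the cusps we use the Whittaker expansion instead.

Several ingredients have precedents. The translates of $F$ are the $p$-adic microlocal lifts of Nelson~\cite{Ne1}, and localized vectors of this kind are applied to sup norms in~\cite{HNS,AT}. Theta kernels are used in~\cite{KNS} to bound a fourth moment over a family of forms, whereas ours is over a set of points. The product of a cusp form with the Jacobi theta function is exploited analytically in~\cite{Ne2}. Our formula for the inner product of two kernels is an instance of the Siegel--Weil and Rallis formulas, which we prove directly.

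Section~\ref{local} contains the local computations, and the theorems are proved in Section~\ref{global}.

\section{Local bounds}\label{local}

We write $e(x)=e^{2\pi ix}$ and
$$a(y)=\mat y001,\qquad n(x)=\mat1x01,\qquad n^-(x)=\mat10x1,\qquad w=\mat01{-1}0.$$
In this section $p$ is an odd prime and $\mu\ge1$.

\subsection{The balanced newvector}
Let $\pi$ be a generic irreducible unitary representation of $\GL(\Q_p)$ such that $\pi$ and its central character $\omega$ both have conductor $p^{2\mu}$. We realize $\pi$ in its Kirillov model with respect to an unramified character $\psi$. The invariant norm is given by $\|W\|^2=\int|W(\xi)|^2d^\times\xi$, where $\Z_p^\times$ has volume $1$.

Let $W_0$ be the vector with $W_0(1)=1$ on which the matrices $\mat abcd\in\GL(\Z_p)$ with $p^{2\mu}\mid c$ act by $\omega(d)$. Both $W_0$ and $\pi(\mat01{p^{2\mu}}0)W_0$ have absolute value $|\xi|^{1/2}\mathbf 1_{\Z_p}(\xi)$; see~\cite[\S2]{Sa1}. So $\|W_0\|^2=(1-1/p)^{-1}$.

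The \emph{balanced newvector} is $W=\pi(a(p^\mu))W_0$. The group $J$ of matrices in $\GL(\Z_p)$ that are diagonal modulo $p^\mu$ acts on $W$ by $\omega(d)$, and $|\pi(w^{-1})W|=|W|$. The absolute values in the next lemma are known from~\cite{Te,As,Co}. We give a proof because we also need a phase.

\begin{lemma}\label{kirillov}
Let $\rho\in\SL(\Z_p)$. Put $W_\rho=\pi(\rho^{-1})W$, $t=\rho_{11}\rho_{21}$ and $\ell=\max(0,\mu-v_p(t))$.
\begin{enumerate}
\item If $\ell=0$ then $|W_\rho|=|W|$. If also $\rho=n^-(t)$, then $W_\rho=W$.
\item If $\ell>0$ then $W_\rho$ is supported on one coset of $1+p^\ell\Z_p$ in $p^{-\mu-\ell}\Z_p^\times$, where it has absolute value $p^{\ell/2}$. If also $\rho=n^-(t)$, then $W_\rho$ is constant on this coset.
\item We have $\int_{\GL(\Z_p)}|\pi(g)W_0(\xi)|^2dg\le2\cdot\mathbf 1_{p^{-2\mu}\Z_p}(\xi)$, where $dg$ has mass $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
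One of $\rho$ and $w^{-1}\rho$ has the form $\mathrm{diag}(\alpha,\alpha^{-1})n^-(\pm t)n(b)$ with $\alpha\in\Z_p^\times$. Hence $|W_\rho|=|\pi(n^-(\mp t))W'|$, where $W'\in\{W,\pi(w^{-1})W\}$ is an eigenvector of $J$. If $\ell=0$ then $n^-(t)\in J$, which gives (1).

Let $\ell>0$. For $b\in p^\mu\Z_p$, the matrix $\rho n(b)\rho^{-1}$ lies in $J$ and has lower right entry $1+bt$. So every $\xi$ in the support of $W_\rho$ satisfies $\psi(b\xi)=\omega(1+bt)$ for all such $b$. This determines $\xi$ modulo $p^{-\mu}\Z_p$ and forces $v_p(\xi)=-\mu-\ell$. For $y\in1+p^\ell\Z_p$ we have
$$n^-(\pm t)a(y)n^-(\mp t)=\mat y0{\pm t(y-1)}1\in J.$$
Therefore $|W_\rho|$ is constant on the coset, and so is $W_\rho$ if $\rho=n^-(t)$. The coset has volume $p^{-\ell}\|W\|^2$, and (2) follows.

The integral in (3) is invariant under $\xi\mapsto\alpha\xi$ for $\alpha\in\Z_p^\times$ and has total mass $\|W_0\|^2\le2$. Its support is as claimed because $n(p^{2\mu}\Z_p)$ fixes each $\pi(g)W_0$.
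\end{proof}

\subsection{A complete character sum}

\begin{lemma}\label{complete}
Let $\chi$ be a primitive character modulo $p^{2\mu}$. Let $h\in\Z$ satisfy $f=2\mu-v_p(h)\ge1$, and assume that $p\mid h$ if $\mu\ge2$. Then $\bar\chi(a+h)\chi(a)$ has period $p^f$, and for all $b\in\Z$
$$\Big|\sum_{a\bmod p^f}\bar\chi(a+h)\chi(a)e(ab/p^f)\Big|\le2p^{f/2}.$$
\end{lemma}

\begin{proof}
The function equals $\bar\chi(1+h\bar a)$ on units and vanishes elsewhere, which gives the period. Below, $c$ denotes a unit. If $f=1$, the sum is a Kloosterman sum $S(b,c;p)$ and Weil's bound applies. If $p\nmid h$, then $\mu=1$ and $f=2$. Summing over each class modulo $p$ leaves at most two terms of size $p$, indexed by the solutions of $ba(a+h)\equiv c\pmod p$.

Finally let $p\mid h$ and $f\ge2$. Then $\bar\chi(1+h\bar a)=e(c\varphi(a)/p^f)$, where $\varphi(a)=h^{-1}\log(1+h/a)$ is a power series in $1/a$ over $\Z_p$. Since $\varphi'(a)=-1/(a(a+h))$, the phase $c\varphi(a)+ba$ has at most two critical points modulo $p$, and they are nondegenerate. The claim follows by stationary phase~\cite[Lemmas~12.2 and~12.3]{IK}.
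\end{proof}

\subsection{Archimedean case}
Let $\kappa(y)=y^{k/2}e^{-2\pi y}\mathbf 1_{y>0}$ in the holomorphic case and $\kappa(y)=2|y|^{1/2}K_\nu(2\pi|y|)$ in the Maa{\ss} case, where $|\Re\nu|\le\frac7{64}$. In both cases
\begin{equation}\label{kappa}
\kappa(y)\ll e^{-\pi|y|}.
\end{equation}
For $b\in\R$ and $Y,v>0$ put
$$I(b,Y;v)=\int_\R(t-ib)^ke^{-\pi vt^2}e(-Yt)\,dt=Y^{-k-1}I(Yb,1;v/Y^2).$$
This is $e^{-\pi Y^2/v}$ times a polynomial in $b$, $Y$ and $v^{-1/2}$.

We identify $g\in M_2(\R)$ with $(\alpha_1,\alpha_2)=(g_{11}i+g_{12},g_{21}i+g_{22})\in\mathbb C^2$, and define the Schwartz functions
$$\Phi(\alpha_1,\alpha_2)=(\alpha_2-i\alpha_1)^{2k}e^{-\pi(|\alpha_1|^2+|\alpha_2|^2)},\qquad
\Psi(\zeta_1,\zeta_2)=\int_{\mathbb C}\Phi(\alpha,\zeta_2)e(\Im(\zeta_1\bar\alpha))\,d\alpha.$$

\begin{lemma}\label{arch}
For nonzero real $n_1,n_2$ we have
\begin{equation}\label{arch1}
Y\int_0^\infty\kappa(n_1n_2v)e^{-\pi v(n_1^2+n_2^2)}I(n_1+n_2,Y;v)v^{\frac k2}\frac{dv}v=(-2i)^k\kappa(n_1Y)\kappa(n_2Y).
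\end{equation}
There is a constant $A_k$ such that for nonzero complex $\zeta_1,\zeta_2$
\begin{equation}\label{arch2}
\int_0^\infty(\zeta_1\zeta_2)^ke^{-\pi v|\zeta_1\zeta_2|^2}I(\Im(\zeta_1\bar\zeta_2),1;v)v^{k+\frac12}\frac{dv}v
=A_k\int_0^\infty\Psi(X\zeta_1,\zeta_2/X)\frac{dX}X.
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$ we have $I=v^{-1/2}e^{-\pi Y^2/v}$, and~\eqref{arch1} is Macdonald's formula
$$\int_0^\infty\exp\Big(-\frac s2-\frac{x_1^2+x_2^2}{2s}\Big)K_\nu\Big(\frac{x_1x_2}s\Big)\frac{ds}s=2K_\nu(x_1)K_\nu(x_2)$$
with $x_j=2\pi|n_j|Y$ and $s=2\pi Y^2/v$. For $k\ge1$ we may assume $n_1n_2>0$. Put $b=n_1+n_2$ and integrate first over $v$; for $k=1$ the interchange is justified by an integration by parts in $t$. The left side becomes
$$Y(n_1n_2)^{k/2}\frac{\Gamma(k)}{\pi^k}\int_\R\frac{e(-Yt)}{(t+ib)^k}\,dt=(-2iY)^k(n_1n_2)^{k/2}e^{-2\pi bY}\mathbf 1_{b>0},$$
as required.

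Replacing $(\zeta_1,\zeta_2)$ by $(\zeta_1/\bar s,s\zeta_2)$ with $s\in\mathbb C^\times$ multiplies both sides of~\eqref{arch2} by $(s/\bar s)^k$. So we may take $\zeta_2=1$. Both sides are continuous in $\zeta_1\ne0$, and both integrals remain absolutely convergent after integration over $\zeta_1$. It thus suffices to compare their integrals against $e(-\Im(\zeta_1\bar\alpha))$ for $\alpha\in\mathbb C$. The integral on the right gives $\int_0^\infty\Phi(\alpha/X,1/X)X^{-3}dX$, which is a nonzero constant times
\begin{equation}\label{target}
(1-i\alpha)^{2k}(1+|\alpha|^2)^{-k-1}.
\end{equation}
On the left put $\mathbf x=(t,\Re\zeta_1,\Im\zeta_1)$, $A(\mathbf x)=x_1-ix_3$, $B(\mathbf x)=x_2+ix_3$ and $\xi=(-1,\Im\alpha,-\Re\alpha)$. We get
$$\int_0^\infty v^{k+\frac12}\int_{\R^3}A(\mathbf x)^kB(\mathbf x)^ke^{-\pi v|\mathbf x|^2}e(\mathbf x\cdot\xi)\,d\mathbf x\,\frac{dv}v.$$
As $A^k$ is harmonic, the Fourier transform of $A^ke^{-\pi v|\mathbf x|^2}$ is $i^kv^{-k-3/2}A(\xi)^ke^{-\pi|\xi|^2/v}$. Let $\partial=\partial_{\xi_2}+i\partial_{\xi_3}$, so that $\partial A=1$, $\partial B=0$ and $\partial|\xi|^2=2B$. Our integral is then a constant times
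$$\partial^k\big(A^k|\xi|^{-2}\big)=k!\,(|\xi|^2-2AB)^k|\xi|^{-2k-2}.$$
At our point $\xi$ one has $|\xi|^2-2AB=(1-i\alpha)^2$, so this is again a multiple of~\eqref{target}.
\end{proof}

\section{Global computations}\label{global}

\subsection{Notations}
We assume~\eqref{hyp}, and write $A\lesssim B$ for $A\ll N^\epsilon B$. Put
$$C=M^2,\qquad N=M^2R^2,\qquad m=M/R.$$
Then $m$ is an integer divisible by every prime factor of $N$.

By~\cite[Lemma~2.36]{Sa1}, the local representation of $\phi$ at $p\mid N$ is a principal series whose two characters have conductors $p^{c_p}$ and $p^{n_p-c_p}$. So there are a primitive character $\eta$ modulo $R^2$ and a newform
$$F(z)=\sum_{n\ne0}\frac{\lambda(n)}{|n|^{1/2}}\kappa(ny)e(nx),\qquad z=x+iy,\quad\lambda(1)=1,$$
of level $C$ and primitive nebentypus $\chi$, such that $\phi$ corresponds to a multiple of the form $F\otimes\eta$ with coefficients $\eta(n)\lambda(n)$. The bound of Hoffstein and Lockhart~\cite{HL} gives, as in~\cite[\S3.2]{Co},
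\begin{equation}\label{normal}
\|\phi\|_\infty\lesssim\sup_{z\in\HH}|(F\otimes\eta)(z)|.
\end{equation}
We shall use that $|\lambda(p)|=1$ for $p\mid C$, that $\lambda(n)\ll|n|^{\delta+\epsilon}$, and that
\begin{equation}\label{hecke}
\lambda(n_1)\lambda(n_2)=\sum_{d\mid(n_1,n_2)}\chi(d)\lambda\Big(\frac{n_1n_2}{d^2}\Big),\qquad
\sum_{0<|n|\le X}|\lambda(n)|^2\lesssim X^{1+\epsilon}.
\end{equation}
For the last bound in the Maa{\ss} case see~\cite[Proposition~19.6]{DFI}. The Gauss sum of $\chi$ is denoted by $\gauss(\chi)$.

\subsection{The Whittaker expansion}
For $\rho\in\SL(\Z)$ let $j(\rho,z)=\rho_{21}z+\rho_{22}$, and put
$$F_\rho(z)=\Big(\frac{|j(\rho,z)|}{j(\rho,z)}\Big)^kF\Big(\frac{\rho z}M\Big),\qquad t(\rho)=\rho_{11}\rho_{21},\qquad L(\rho)=\frac M{(t(\rho),M)}.$$
Define a unit $\varkappa$ modulo $M$ by $\chi(1+Mb)=e(\varkappa b/M)$.

\begin{lemma}\label{expansion}
With $t=t(\rho)$ and $L=L(\rho)$ we have
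$$F_\rho(z)=L^{1/2}\sum_{\substack{n\ne0\\n\equiv\varkappa tL/M\ (L)}}\varepsilon_\rho(n)\frac{\lambda(n)}{|n|^{1/2}}\kappa\Big(\frac{ny}{ML}\Big)e\Big(\frac{nx}{ML}\Big),$$
where $|\varepsilon_\rho(n)|=1$. If $\rho=n^-(t)$, then $\varepsilon_\rho(n)$ does not depend on $n$.
\end{lemma}

\begin{proof}
The adelic lift of $F_\rho$ has local component $W_\rho$ at each $p\mid M$, and the same components as $F$ elsewhere. Its Fourier coefficient at $\xi\in\Q^\times$ is the product of the values of the local Kirillov functions at $\xi$. Parts (1) and (2) of Lemma~\ref{kirillov} therefore give the formula, with $n$ in a single class modulo $L$. The class is identified by $F_\rho(z+M)=\chi(1+Mt)F_\rho(z)$.
\end{proof}

\begin{lemma}\label{decomp}
Let $\sigma\in\SL(\Z)$. There are $\rho_r\in\SL(\Z)$, indexed by $r\in(\Z/R\Z)^\times$, with the following properties.
\begin{enumerate}
\item For all $z\in\HH$ we have $|(F\otimes\eta)(\frac{\sigma z}{MR})|\le R^{-1/2}\sum_r|F_{\rho_r}(z)|$.
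\item The matrix $\rho_r\rho_{r'}^{-1}$ is congruent to the identity modulo $m\gcd(r-r',R)$. Each of its off-diagonal entries has greatest common divisor $m\gcd(r-r',R)$ with $M$.
\item There are $\lesssim R$ pairs $(r,r')$ with $t(\rho_r)\equiv t(\rho_{r'})\pmod M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eta(1+Rb)=e(\varkappa'b/R)$, where $\varkappa'$ is a unit. Choose integers $s_r$ with $\varkappa rs_r\equiv\varkappa'\pmod R$. On the progression $n\equiv\varkappa r\pmod R$, the value $\eta(n)$ is a constant of modulus one times $e(ns_r/R^2)$. Now $L(n^-(rm))=R$. By Lemma~\ref{expansion}, this progression contributes $R^{-1/2}F_{n^-(rm)}(z+s_rm)$ to $(F\otimes\eta)(\frac z{MR})$, up to a factor of modulus one. This proves (1) with
$$\rho_r=n^-(rm)n(s_rm)\sigma\equiv\begin{bmatrix}1&s_rm\\rm&e_0\end{bmatrix}\sigma\pmod M.$$
Here $e_0=1+s_1m^2$ is a unit modulo $M$, and we used $rs_r\equiv s_1\pmod R$. Part (2) follows from
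$$\rho_r\rho_{r'}^{-1}\equiv\begin{bmatrix}1+s_r(r-r')m^2&(s_r-s_{r'})m\\e_0(r-r')m&1-s_{r'}(r-r')m^2\end{bmatrix}\pmod M.$$

Modulo $M$, the number $t(\rho_r)$ is a constant plus $m(r\sigma_{11}^2+e_0s_r\sigma_{21}^2)$. So the pairs in (3) are the solutions of
$$(r-r')(rr'\sigma_{11}^2-e_0s_1\sigma_{21}^2)\equiv0\pmod R.$$
We count them modulo $p^f\,\|\,R$. If $p\mid\sigma_{11}\sigma_{21}$, the second factor is a unit and $r=r'$. Otherwise there is a unit $c$ such that every solution satisfies $r\equiv r'\ (p^i)$ and $rr'\equiv c\ (p^{f-i})$ for some $0\le i\le f$. Put $i_0=\min(i,f-i)$. Then $r^2\equiv c\ (p^{i_0})$, which leaves at most $2p^{f-i_0}$ values of $r$, each with at most $p^{i_0}$ values of $r'$. The total is at most $2(f+1)p^f$, and (3) follows.
\end{proof}

From now on we fix $\sigma$, the matrices $\rho_r$, and a point $z=x+iy$ with $|x|\le\frac12$ and $y\ge\frac{\sqrt3}2$. We also fix a divisor $L$ of $M$, and put
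$$z_r=\frac{\rho_rz}M,\qquad Z=\frac Ly,\qquad D=\frac1{CR^4}\Big(\sum_{r:\,L(\rho_r)=L}|F(z_r)|\Big)^4.$$
Every point of $\HH$ has the form $\sigma z/(MR)$. So~\eqref{normal} and Lemma~\ref{decomp} give
\begin{equation}\label{reduction}
\|\phi\|_\infty^4\lesssim N\sup_{\sigma,z,L}D.
\end{equation}

\begin{lemma}\label{cusp}
We have $D\lesssim(1+Z)^2R^{-2}$ and $D\lesssim R^{-2}+y^{-2}(MZ)^{4\delta}$.
\end{lemma}

\begin{proof}
Let $A(n)$ be the number of $r$ with $L(\rho_r)=L$ and $n\equiv\varkappa t(\rho_r)L/M\pmod L$. Then $\sum_{n\bmod L}A(n)\le R$, and $\sum_{n\bmod L}A(n)^2\lesssim R$ by Lemma~\ref{decomp}(3). Lemma~\ref{expansion} and~\eqref{kappa} give
$$M^{1/2}RD^{1/4}\ll L^{1/2}\sum_{n\ne0}A(n)\frac{|\lambda(n)|}{|n|^{1/2}}e^{-\pi|n|/(MZ)}.$$
By the Cauchy--Schwarz inequality and~\eqref{hecke}, this is $\lesssim(R(L+MZ))^{1/2}$. Since $L\le M$, the first bound follows.

In the same way, the terms with $|n|\le L$ contribute $\lesssim(RM)^{1/2}$. For $|n|>L$ we use $\lambda(n)\ll|n|^{\delta+\epsilon}$ and compare the sum over each progression with an integral. These terms contribute $\lesssim RL^{-1/2}(MZ)^{1/2+\delta}=R(M/y)^{1/2}(MZ)^\delta$, which gives the second bound.
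\end{proof}

\subsection{A large values inequality}
In this subsection only, $z$ and $z'$ are arbitrary points of $\HH$. Let $\tau=u+iv$ and $d\mu=v^{-2}du\,dv$. Let $\theta=(\theta_0,\theta_1)$, where
$$\theta_j(\tau)=v^{1/4}\sum_{b\equiv j\ (2)}e(b^2\tau/4).$$
For $\gamma\in\SL(\Z)$ one has $\theta(\gamma\tau)=U(\gamma,\tau)\theta(\tau)$, where $U$ is the usual unitary multiplier.

\begin{lemma}\label{norm}
We have $\int_{\Gamma_0(C)\backslash\HH}|F\theta|^2d\mu\lesssim C$.
\end{lemma}

\begin{proof}
The function $|\theta|^2$ is $\SL(\Z)$-invariant, and it is $\ll v^{1/2}$ for $v\ge\frac{\sqrt3}2$. So it suffices to show, for such $v$, that the mean of $|F(\gamma\tau)|^2$ over $\gamma\in\Gamma_0(C)\backslash\SL(\Z)$ and $0\le u\le1$ is $\lesssim1$. Adelically this is a mean over $\GL(\widehat\Z)$ and $\Q\backslash\mathbb A_\Q$. By Parseval's identity, Lemma~\ref{kirillov}(3) and~\eqref{kappa}, it is
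$$\lesssim\sum_{n_1\mid C^\infty}\ \sum_{(n_2,C)=1}\frac{|\lambda(n_2)|^2}{|n_2|}e^{-n_1|n_2|/C}\lesssim1.\qedhere$$
\end{proof}

For $P(\xi)=a\xi^2+b\xi+c$ put $\Delta_P=b^2-4ac$ and $P_z=P(z)/y$. The Shintani--Niwa kernel $\Theta=(\Theta_0,\Theta_1)$ is given by
$$\Theta_j(\tau;z)=v^{\frac k2+\frac34}\sum_{\substack{a\in C\Z,\ c\in C^{-1}\Z\\b\equiv j\ (2)}}\bar\chi(Cc)\,\overline{P_z}^{\,k}\,e(-u\Delta_P/4)\,e^{-\frac\pi2v(2|P_z|^2-\Delta_P)}.$$
Poisson summation in $c$ gives
$$\Theta=\gauss(\bar\chi)\sum_{a\in C\Z,\ d\in\Z}\chi(d)\,\Theta^{(a,d)},$$
where $\Theta^{(a,d)}$ collects the terms with leading coefficient $-a$ and dual variable $d$. In particular
$$\Theta_j^{(0,d)}(\tau;z)=yv^{\frac k2+\frac34}\sum_{b\equiv j\ (2)}e(dbx-ub^2/4)\,e^{-\frac\pi2vb^2}I(b,dy;v)\qquad(d\ge1).$$
It is standard that, after this partial Fourier transform, the Weil representation acts linearly on $(a,d)$ and by the unary Weil representation on $b$; see~\cite{Ni} and~\cite[\S\S4--5]{Bo}. That is, for $\gamma\in\SL(\Z)$,
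$$\Theta^{(a,d)}(\gamma\tau;z)=\Big(\frac{|j(\gamma,\tau)|}{j(\gamma,\tau)}\Big)^k\,\overline{U(\gamma,\tau)}\,\Theta^{(a,d)\gamma}(\tau;z).$$
Hence $\overline{\Theta(\cdot\,;z')}$ transforms under $\Gamma_0(C)$ in the same way as $F\theta$.

Let $h=(h_0,h_1)$ be either of these two functions. Let $h(b;v)$ be the coefficient of $e(b^2u/4)$ in $h_{b\bmod2}$. The pairs $(0,d)$ with $d\ge1$ represent the $\Gamma_0(C)$-orbits of the pairs $(a,d)$ that occur above. So unfolding gives
\begin{multline}\label{unfold}
\int_{\Gamma_0(C)\backslash\HH}h\cdot\Theta(\cdot\,;z)\,d\mu\\
=2\gauss(\bar\chi)y\sum_{d\ge1}\sum_{b\in\Z}\chi(d)e(dbx)\int_0^\infty h(b;v)e^{-\frac\pi2vb^2}I(b,dy;v)v^{\frac k2+\frac34}\frac{dv}{v^2}.
\end{multline}
Everything converges absolutely, because $h$ decays exponentially as $v\to\infty$ and grows at most polynomially as $v\to0$. In particular $\Theta(\cdot\,;z)$ is square integrable.

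With $g_z=y^{-1/2}n(x)a(y)$, define
$$S_\Phi(X)=\sum_{\gamma=\mat ab{Cc}d}\bar\chi(a)\chi(d)\,\Phi\Big(\frac{g_z^{-1}\gamma g_{z'}}X\Big),\qquad
\LL(z,z')=\int_0^\infty S_\Phi(X)\frac{dX}{X^3},$$
where $a,b,c,d$ run over $\Z$.

\begin{lemma}\label{large}
For any finite family of points $w_i\in\HH$,
$$\sum_i|F(w_i)|^4\lesssim C\max_i\sum_j|\LL(w_i,w_j)|.$$
\end{lemma}

\begin{proof}
We shall prove the identities
\begin{align}
\int_{\Gamma_0(C)\backslash\HH}F\theta\cdot\Theta(\cdot\,;z)\,d\mu&=2(-2i)^k\gauss(\bar\chi)F(z)^2,\label{selberg}\\
\int_{\Gamma_0(C)\backslash\HH}\overline{\Theta(\cdot\,;z')}\cdot\Theta(\cdot\,;z)\,d\mu&=A_kC\,\LL(z,z').\label{gram}
\end{align}
The lemma then follows from Lemma~\ref{norm} and Bombieri's form of Bessel's inequality,
$$\sum_i|\langle h,h_i\rangle|^2\le\|h\|^2\max_i\sum_j|\langle h_i,h_j\rangle|,$$
applied to $h=F\theta$ and $h_i=\overline{\Theta(\cdot\,;w_i)}$.

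For $h=F\theta$ we have
$$h(b;v)=v^{1/4}\sum_{\substack{n_1+n_2=b\\n_1n_2\ne0}}\frac{\lambda(n_1n_2)}{|n_1n_2|^{1/2}}\kappa(n_1n_2v)e^{-\frac\pi2v(n_1-n_2)^2}.$$
By~\eqref{arch1}, the right side of~\eqref{unfold} equals
$$2(-2i)^k\gauss(\bar\chi)\sum_{d,n_1,n_2}\frac{\chi(d)\lambda(n_1n_2)}{d|n_1n_2|^{1/2}}\kappa(dn_1y)\kappa(dn_2y)e(d(n_1+n_2)x).$$
The Hecke relation in~\eqref{hecke} now gives~\eqref{selberg}.

For $h=\overline{\Theta(\cdot\,;z')}$ we have
$$h(b;v)=v^{\frac k2+\frac34}e^{\frac\pi2vb^2}\sum_{P:\,\Delta_P=b^2}\chi(CP(0))P_{z'}^ke^{-\pi v|P_{z'}|^2}.$$
The polynomial $CP(\xi/C)$ is integral with square discriminant, so it factors over $\Z$. Consider the pairs
$$\ell_1(\xi)=a_1\xi+b_1/C,\qquad\ell_2(\xi)=Ca_2\xi+b_2,\qquad a_i,b_i\in\Z,\quad(b_1b_2,C)=1.$$
The formulas $d=\gcd(a_2,b_2)$, $dP=\ell_1\ell_2$ and $db=a_1b_2-a_2b_1$ map these pairs onto the triples $(d,b,P)$ that contribute to~\eqref{unfold}. The map is two-to-one, since $P$ and $b$ determine $\ell_2/d$ up to sign.

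Put $\zeta_i=(y/\Im z')^{1/2}\ell_i(z')$. Then $dyP_{z'}=\zeta_1\zeta_2$ and $dyb=\Im(\zeta_1\bar\zeta_2)$. We replace $v$ by $(dy)^2v$ and apply~\eqref{arch2}. The right side of~\eqref{unfold} becomes
$$A_k\gauss(\bar\chi)y\int_0^\infty\sum_{\ell_1,\ell_2}\chi(b_1b_2)e\big(x(a_1b_2-a_2b_1)\big)\Psi(X\zeta_1,\zeta_2/X)\frac{dX}X.$$
This converges absolutely because $\ell_1,\ell_2\ne0$. For fixed $X$ and $\ell_2$, Poisson summation in $(a_1,b_1)$ gives
$$\sum_{\ell_1}\chi(b_1)e\big(x(a_1b_2-a_2b_1)\big)\Psi\Big(X\zeta_1,\frac{\zeta_2}X\Big)
=\frac{\chi(-1)\gauss(\chi)}{yX^2}\sum_{a_3,b_3\in\Z}\bar\chi(a_3)\Phi\Big(\frac\alpha X,\frac{\zeta_2}X\Big),$$
where $\alpha=(y\Im z')^{-1/2}(a_3z'+b_3-x\ell_2(z'))$. The pair $(\alpha,\zeta_2)$ corresponds to the matrix $g_z^{-1}\mat{a_3}{b_3}{Ca_2}{b_2}g_{z'}$. As $\chi(-1)\gauss(\chi)\gauss(\bar\chi)=C$, we obtain~\eqref{gram}.
\end{proof}

\subsection{Lattice sums}
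We return to our fixed point $z$. Let $\|\gamma\|_z$ be the Euclidean norm of $g_z^{-1}\gamma g_z$. If $\|\gamma\|_z\le B$, then
\begin{equation}\label{box}
\gamma_{11},\gamma_{22}\ll B,\qquad\gamma_{21}\ll B/y,\qquad\gamma_{12}\ll By.
\end{equation}
The matrix $E=\mat0100$ has norm $1/y$.

For a lattice $\Gamma\subset M_2(\R)$, let $\mathcal N(\Gamma;X)$ be the number of $\gamma\in\Gamma$ with $\|\gamma\|_z\le X$. Let $\Gamma^*$ be the dual lattice for the pairing $\det(\gamma+\gamma')-\det\gamma-\det\gamma'$. With absolute implied constants,
\begin{equation}\label{dual}
\mathcal N(\Gamma;AX)\ll A^4\mathcal N(\Gamma;X)\quad(A\ge1),\qquad
\mathcal N(\Gamma;X)\asymp\frac{X^4}{\operatorname{covol}\Gamma}\,\mathcal N(\Gamma^*;1/X).
\end{equation}
The first estimate follows by covering a ball with smaller balls. The second then follows from Poisson summation for a Gaussian.

\begin{lemma}\label{count}
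Let $\rho\in\SL(\Z)$ and $l\ge1$. Let $\Gamma_l$ be the lattice of $\gamma\in M_2(\Z)$ for which $l$ divides the diagonal entries of $\rho\gamma\rho^{-1}$. For $0<B\le l$, the number of $\gamma\in\Gamma_l\setminus\Z E$ with $\|\gamma\|_z\le B$ is $\ll B^2(1+y/l)$.
\end{lemma}

\begin{proof}
By~\eqref{box} we may assume $B\gg1$. The lattice is defined by
$$\operatorname{tr}\gamma\equiv0,\qquad(\rho_{11}\rho_{22}+\rho_{12}\rho_{21})\gamma_{11}+\rho_{12}\rho_{22}\gamma_{21}\equiv t(\rho)\gamma_{12}\pmod l.$$
Let $G=(t(\rho),l)$. The square of the coefficient of $\gamma_{11}$ is $1$ modulo $G$, so $\gamma_{21}$ determines $\gamma_{11}$ modulo $G$. The trace takes $O(1)$ values. Hence there are $\ll(1+B/y)(1+B/G)$ triples $(\gamma_{11},\gamma_{21},\gamma_{22})$, and only the zero triple occurs unless $B\gg\min(y,G)$. Each triple determines $\gamma_{12}$ modulo $l/G$. The count is therefore
$$\ll\Big(\frac By+\frac BG+\frac{B^2}{yG}\Big)\Big(1+\frac{ByG}l\Big)\ll B^2\Big(1+\frac yl\Big).\qedhere$$
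\end{proof}

Call a pair $(T,H)$ of positive integers \emph{admissible} if
$$T\mid R,\qquad T^2\mid M,\qquad T\mid H\mid M,$$
and every prime $p$ with $p^2\mid M$ divides $H$. The next lemma is our main estimate.

\begin{lemma}\label{main}
Let $(T,H)$ be admissible and let $y\le M^{1/2}$. Then $D\lesssim T^{-1}+\mathcal E$, where
$$\mathcal E=\frac1{Z^2}+\frac{T^2}{MZ}+\Big(\frac HM+\frac1H+\min\Big(\frac yH,\frac1Z\Big)\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Split the indices $r$ with $L(\rho_r)=L$ into classes modulo $R/T$. Let $\mathcal U$ be one class, so that $\#\mathcal U\le T$, and fix $r\in\mathcal U$. We shall prove that
\begin{equation}\label{row}
\sum_{r'\in\mathcal U}|\LL(z_r,z_{r'})|\lesssim1+T\mathcal E.
\end{equation}
H\"older's inequality and Lemma~\ref{large} then give $CR^4D\lesssim R^3\cdot(R/T)\cdot C(1+T\mathcal E)$, which is the claim.

\emph{Step 1: truncation.} Poisson summation in all four variables gives
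$$S_\Phi(X)=\pm X^4C^{-2}S_{\widehat\Phi}(C/X),$$
where $\widehat\Phi$ is the Fourier transform for the pairing above. So $\LL=\int_0^MS_{\Phi\pm\widehat\Phi}(X)X^{-3}dX$. The derivatives of order $i$ of the function $g\mapsto\int_0^M(\Phi\pm\widehat\Phi)(g/X)X^{-3}dX$ are $\ll_{i,A}\|g\|^{-2-i}(1+\|g\|/M)^{-A}$ for every $A$.

For $\gamma\in M_2(\Z)$ let $a_\gamma,d_\gamma$ be the diagonal entries of $\rho_r\gamma\rho_{r'}^{-1}$. Define
\begin{align*}
\Lambda_{r'}&=\{\gamma\in M_2(\Z):\rho_r\gamma\rho_{r'}^{-1}\text{ is diagonal modulo }M\},\\
\Lambda^-_{r'}&=\{\gamma\in M_2(\Z):a_\gamma\equiv d_\gamma\equiv0\ (M)\}.
\end{align*}
Then $\Lambda_{r'}$ has covolume $C$ and dual $M^{-1}\Lambda^-_{r'}$. Up to a rotation on the right, $g_{z_r}$ equals $M^{1/2}a(M)^{-1}\rho_rg_z$. Hence $\LL(z_r,z_{r'})$ is a sum over $\Lambda_{r'}$. Only matrices with $(\det\gamma,M)=1$ contribute, and these have $\|\gamma\|_z\ge1$. By a smooth dyadic partition, \eqref{row} reduces to proving
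\begin{equation}\label{dyadic}
\sum_{r'\in\mathcal U}|S_{r'}|\lesssim X^2(1+T\mathcal E),\qquad
S_{r'}=\sum_{\gamma\in\Lambda_{r'}}\bar\chi(a_\gamma)\chi(d_\gamma)V_{r'}\Big(\frac{g_z^{-1}\gamma g_z}X\Big),
\end{equation}
for $1\le X\le M^{1+\epsilon}$. Here the $V_{r'}$ are supported in the unit ball and have uniformly bounded derivatives of each order.

Put $l=M/T$. Then $T\mid l$ and $y\le l$. We use the lattices of Lemma~\ref{count} with $\rho=\rho_r$, and record three facts.
\begin{itemize}
\item[(a)] By Lemma~\ref{decomp}(2) we have $\rho_{r'}\equiv\rho_r\pmod l$. So $\Lambda^-_{r'}\subset\Gamma_l$ and $\Lambda_{r'}\subset l\Gamma_l^*$. The last lattice consists of the $\gamma$ for which $\rho_r\gamma\rho_r^{-1}$ is diagonal modulo $l$.
\item[(b)] Let $g$ be the greatest common divisor of $T$ and the entries of $\gamma$. Then $\gamma$ lies in at most $g$ of the lattices $\Lambda_{r'}$, and in at most $g$ of the $\Lambda^-_{r'}$. Indeed, suppose that it lies in those of index $r'$ and $r''$. Multiplying $\rho_r\gamma\rho_{r'}^{-1}$ on the right by $\rho_{r'}\rho_{r''}^{-1}$ and using Lemma~\ref{decomp}(2), we find $(r'-r'')\gamma\equiv0\pmod R$.
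\item[(c)] If $M'\mid M$ and $a_{bE}\equiv d_{bE}\equiv0\pmod{M'}$, then $M'\mid bM/L$. Indeed $a_Ed_E=-t(\rho_r)t(\rho_{r'})$, so $\gcd(a_E,d_E,M)$ divides $M/L$.
\end{itemize}

\emph{Step 2: the range $X\le T$.} Put $B=l/X$, so that $1\le M/T^2\le B\le l$. The contributing matrices have $g=1$. By (a), (b) and~\eqref{dual},
$$\sum_{r'}|S_{r'}|\ll\mathcal N(l\Gamma_l^*;X)\ll X^2B^{-2}\mathcal N(\Gamma_l;B).$$
By (c) with $r'=r$, a nonzero $bE\in\Gamma_l$ has $|b|\ge L/T$. Lemma~\ref{count} thus gives $\mathcal N(\Gamma_l;B)\ll B^2+BT/Z$. The sum is $\ll X^2(1+T^3/(MZ))$, as required.

\emph{Step 3: lattices with a short dual vector.} Now let $X>T$, and put $B=M/X\le l$. By~\eqref{dual},
\begin{equation}\label{trivial}
|S_{r'}|\ll\mathcal N(\Lambda_{r'};X)\ll X^2B^{-2}\mathcal N(\Lambda^-_{r'};B).
\end{equation}
Call $r'$ \emph{bad} if $\mathcal N(\Lambda^-_{r'};B)>1$. The bad indices contribute $\ll X^2B^{-2}$ times the number of pairs $(r',\gamma)$ with $0\ne\gamma\in\Lambda^-_{r'}$ and $\|\gamma\|_z\le B$.

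If $\gamma\notin\Z E$ and $g$ is as in (b), then $\gamma/g\in\Gamma_{l/g}$. By Lemma~\ref{count}, the number of such pairs is
$$\ll\sum_{g\mid T}g\,(B/g)^2(1+yg/l)\lesssim B^2.$$
If $\gamma=bE$, then $L\mid b$ by (c). For each $r'$ there are at most $2\lfloor B/Z\rfloor\le2B^2/Z^2$ such $\gamma$. So the bad indices contribute $\lesssim X^2(1+TZ^{-2})$ to~\eqref{dyadic}.

\emph{Step 4: cancellation in the other lattices.} Let $r'$ not be bad, and write $\Lambda=\Lambda_{r'}$. Then $\mathcal N(\Lambda;X)\ll X^4/C$ by~\eqref{trivial}. We claim that
\begin{equation}\label{vdc}
|S_{r'}|^2\lesssim\Big(\frac{X^4}C\Big)^2\frac HX+\frac{X^4}H\Big(1+\min\Big(y,\frac HZ\Big)\Big).
\end{equation}
Since $X\lesssim M$, this gives $|S_{r'}|\lesssim X^2\mathcal E$ and completes the proof of~\eqref{dyadic}.

The claim is trivial if $X<H$, so let $K=\lfloor X/H\rfloor\ge1$. By (a) and $T\mid H$, the scalar matrix $H$ lies in $\Lambda$. Moreover $a_H/H$ and $d_H/H$ are congruent to $1$ modulo $l$, hence prime to $M$. Let $f(\gamma)$ be the summand of $S_{r'}$. We average over the shifts $\gamma\mapsto\gamma+jH$ with $1\le j\le K$ and apply the Cauchy--Schwarz inequality. This gives
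\begin{equation}\label{shift}
|S_{r'}|^2\ll\frac{X^4}{CK}\sum_{|j|<K}|Q_j|,\qquad Q_j=\sum_{\gamma\in\Lambda}f(\gamma+jH)\overline{f(\gamma)}.
\end{equation}
The bound $Q_0\ll X^4/C$ accounts for the first term of~\eqref{vdc}.

Let $j\ne0$. The arithmetic factor in $Q_j$ is periodic modulo
$$\Lambda'=\{\gamma\in\Lambda:a_\gamma\equiv d_\gamma\equiv0\ (C/H)\}.$$
The map $\gamma\mapsto(a_\gamma,d_\gamma)$ identifies $\Lambda/\Lambda'$ with $(\Z/(C/H)\Z)^2$. So the sum of this factor against a character of $\Lambda/\Lambda'$ is a product of two sums of the shape
$$\sum_{a\bmod C/H}\bar\chi(a+jH\alpha)\chi(a)e(abH/C),\qquad(\alpha,M)=1,$$
one of them with $\bar\chi$ in place of $\chi$. Each is $\lesssim(C/H)^{1/2}(j,C)^{1/2}$. To see this, factor it over the prime powers $p^i\,\|\,C/H$. If $p^i\mid j$, use the trivial bound. Otherwise the local sum either vanishes or equals $p^{v_p(j)}$ times a sum as in Lemma~\ref{complete}, with modulus $p^{i-v_p(j)}$. That lemma applies because $(T,H)$ is admissible. Poisson summation over the cosets of $\Lambda'$ and~\eqref{dual} now give
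$$Q_j\lesssim\frac CH(j,C)\frac{X^4}{\operatorname{covol}\Lambda'}\,\mathcal N(\Lambda'^*;1/X)\ll\frac CH(j,C)\,\mathcal N(\Lambda';X).$$

Since $H\mid M$, the elements of $\Lambda'$ are the matrices $M\gamma$ with $\gamma\in M_2(\Z)$ and $a_\gamma\equiv d_\gamma\equiv0\pmod{M/H}$. If $\|M\gamma\|_z\le X$, then~\eqref{box} leaves $\lesssim1$ choices for $(\gamma_{11},\gamma_{21},\gamma_{22})$ and confines $\gamma_{12}$ to an interval of length $\lesssim y$. For each choice, the possible values of $\gamma_{12}$ are at least $\max(1,L/H)$ apart, by (c). Therefore
$$\mathcal N(\Lambda';X)\lesssim1+\min(y,H/Z).$$
We insert these bounds in~\eqref{shift} and use $\sum_{1\le j<K}(j,C)\lesssim K$. This proves~\eqref{vdc}.
\end{proof}

\subsection{Sup norms: general square level}
Lemma~\ref{cusp} disposes of two ranges. As $MZ\le M^2/y$ and $\delta\le\frac7{64}$, it gives
\begin{equation}\label{ranges}
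D\lesssim R^{-1}\quad\text{if }Z\le R^{1/2},\qquad\qquad
D\lesssim R^{-2}+M^{-11/32}\quad\text{if }y\ge M^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $H$ be the largest integer with $H^2\mid M$, and let $T=(R,H)$. This pair is admissible. Since $v_p(R)\le v_p(M)-1\le2v_p(H)$ for all $p\mid M$, we have $H\ge T\ge R^{1/2}$.

If $Z>R^{1/2}$ and $y<M^{1/2}$, Lemma~\ref{main} gives
$$D\lesssim T^{-1}+H^{-1/2}+Z^{-1/2}\ll R^{-1/4}.$$
In the remaining cases the same bound follows from~\eqref{ranges}, because $R\le M$. By~\eqref{reduction} we get $\|\phi\|_\infty\lesssim N^{1/4}R^{-1/16}$, which is the first assertion.

Now let $\phi$ be holomorphic and let $c_p\ge\frac67n_p$ for all $p$. Then $\delta=0$ and $R^6\mid M$, so $T=R$ and $H\ge R^3$. If $y\ge R^{1/2}$ or $Z\le R^{1/2}$, then $D\lesssim R^{-1}$ by Lemma~\ref{cusp}. Otherwise Lemma~\ref{main} applies and $\mathcal E\ll R^{-1}$. Thus $D\lesssim R^{-1}$ in all cases, and~\eqref{reduction} gives~\eqref{eighth}.
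\end{proof}

\subsection{Sup norms: prime power level}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Implied constants may now depend on $p$. By~\eqref{reduction} we must show that $D\lesssim R^{-1}+C^{-\beta}$. Since $\beta\le\frac19<\frac{11}{64}$, the bounds~\eqref{ranges} allow us to assume that $Z>R^{1/2}$ and $y<M^{1/2}$.

Let $T$ be the largest power of $p$ with $T\le\min(R,C^\beta)$. Let $H$ be the smallest power of $p$ with $H\ge C^{1/2-2\beta}$. This pair is admissible, and Lemma~\ref{main} gives
$$D\lesssim R^{-1}+C^{-\beta}+\min(y/H,1/Z)^{1/2}.$$
This suffices unless $y>C^{1/2-4\beta}$ and $Z<C^{2\beta}$. In that case the second bound of Lemma~\ref{cusp} gives
$$D\lesssim R^{-2}+C^{-1+8\beta+4\delta(1/2+2\beta)}=R^{-2}+C^{-\beta},$$
by the definition of $\beta$.

Finally, the term $(NC)^{1/8}$ dominates when $R\le C^\beta$, that is, when $C\ge N^{1/(1+2\beta)}$. This exponent is $\frac9{11}$ for $\delta=0$ and $\frac{158}{183}<\frac78$ for $\delta=\frac7{64}$.
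\end{proof}

\end{document}
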